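\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Scaling limits with a thermostatted interface]{Scaling limits of a phonon equation with a thermostatted interface: exact range and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a linear phonon Boltzmann equation on the line, with a thermostat at the origin that transmits, reflects or absorbs phonons. We give a necessary and sufficient condition for its diffusive limit to be the heat equation with a Dirichlet condition, and we prove convergence in the $L^2$ norm. For kernels with the symmetries of the harmonic chain we find the exact order of the error. When the diffusion coefficient is infinite we determine which kernels admit a scaling limit and identify that limit. This covers the critical case, and the fractional case with an absorption probability that vanishes arbitrarily fast at low frequencies.
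\end{abstract}

\maketitle

\section{Introduction}

Let $W(t,y,k)$ be the energy density of phonons with position $y\in\bbR$ and frequency $k\in\bbT=\bbR/\mathbb Z$. We write $v(k)=\omega'(k)/2\pi$ for the group velocity and $\bbR_*=\bbR\setminus\{0\}$. After rescaling space by $\ve$ and time by $\theta=\theta(\ve)\to0$, the linear phonon Boltzmann equation reads
\begin{equation}\label{kin}
\theta\,\partial_tW^\ve+\ve v(k)\,\partial_yW^\ve=LW^\ve,\quad y\in\bbR_*,\qquad W^\ve(0)=W_0,
\end{equation}
where
$$
LF(k)=\int_\bbT R(k,k')[F(k')-F(k)]\,dk',\qquad R(k):=\int_\bbT R(k,k')\,dk'.
$$
The scattering rate has been included in the kernel. A thermostat at temperature $T$ is placed at $y=0$. It transmits, reflects or absorbs a phonon with probabilities $p_+(k)$, $p_-(k)$ and $\fg(k)$:
\begin{equation}\label{int}
W^\ve(t,0^\pm,k)=p_+(k)W^\ve(t,0^\mp,k)+p_-(k)W^\ve(t,0^\pm,-k)+\fg(k)T\quad\text{if }\pm v(k)>0.
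\end{equation}
This system is a kinetic limit of a harmonic chain with conservative noise and a Langevin thermostat, see \cite{BOS,KORS,KO}.

Basile, Komorowski and Olla \cite{BKO} treated the diffusive scaling $\theta=\ve^2$. They assumed that the kernel is positive, that $R(k,k')/R(k)$ is smooth, that $\int v^2/R<\infty$, and that the interface coefficients are positive and continuous. They proved that $W^\ve$ converges, as a distribution in $(t,y,k)$, to the solution of the heat equation with $\rho(t,0)=T$. We improve this theorem in three ways.

\begin{itemize}
\item The Dirichlet heat equation is the diffusive limit \emph{if and only if} $\langle v,(-L)^{-1}v\rangle<\infty$ and $\int|v|\fg\,dk>0$. No smoothness, positivity or spectral gap is needed. The convergence is in norm, and uniform in $t\ge0$ once the initial layer is subtracted (Theorem \ref{T1}).
\item For kernels that are even in each variable and bounded by $CR(k)R(k')$ we prove \emph{matching upper and lower bounds} on the error (Theorem \ref{T2}). For the pinned chain the error has order $\sqrt\ve$ in norm, and $\ve\log(1/\ve)$ against a test function of $y$.
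\item When $\int v^2/R=\infty$, a scaling limit requires that an explicit function $\Psi$ be regularly varying. We obtain the limit for \emph{every possible index} $\alpha\in[1,2]$, assuming of the absorption only that $\int|v|\fg\,dk>0$ and, if $\alpha<2$, that the coefficients converge for long free paths (Theorem \ref{T3}).
\end{itemize}

The closest results beyond \cite{BKO} concern $\alpha\in(1,2)$. Komorowski, Olla and Ryzhik \cite{KOR} found the fractional limit when $\fg(0)>0$. Bogdan, Komorowski and Marino \cite{BKM} allowed $\fg(0)=0$, for product kernels, provided that $\inf p_+>0$ and that $\fg$ decays no faster than a power of $1/\log(1/|k|)$. Both papers use probabilistic methods and prove weak convergence for bounded continuous data, whereas our data are square integrable perturbations of $T$. The limit operators for $1<\alpha<2$ are theirs. In Theorem \ref{T3}, $\fg$ may decay like a power or vanish near $k=0$, and the transmission may vanish. We know of no earlier treatment, with this interface, of the critical case $\alpha=2$ or of the endpoint $\alpha=1$.

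Without an interface, the diffusive, critical and fractional limits go back to \cite{JKO,MMM}, and rates are given in \cite{BM,CMT}. For non-degenerate scattering in domains with a boundary, errors of order $\ve$ are classical \cite{BLP,BSS,ES}. A two-velocity model with an asymmetric interface is studied in \cite{BK}.

Several of our tools are borrowed. The dissipation estimate at the interface is that of \cite{BKO}, and the condition on $v$ is that of Kipnis and Varadhan \cite{KV}. The splitting into even and odd parts in Section \ref{S5} is standard in transport theory; see \cite{ES} for its use in diffusion limits. The test functions of Section \ref{S6} come from Mellet's moments method \cite{M}, adapted to boundaries in \cite{AS,CMP}. The main new ingredients are the two-sided analysis of the energy identity \eqref{key}, and the trace estimate of Lemma \ref{trace}, which carries the Dirichlet condition from the scale of one free path to the macroscopic scale.

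\section{Preliminaries and the statement of the main results}

\subsection{Assumptions about the velocity, the kernel and the interface}
The following is assumed throughout.
\begin{itemize}
\item The function $v\in L^1(\bbT)$ is odd and not a.e.\ zero.
\item The kernel is measurable, non-negative and symmetric, and $R(k)$ is bounded. The only solutions of $LF=0$ in $L^2(\bbT)$ are the constants. In particular $R(k)>0$ a.e.
\item The functions $p_\pm,\fg\ge0$ are measurable and even, and $p_++p_-+\fg=1$.
\end{itemize}
Then $L$ is bounded and self-adjoint on $L^2(\bbT)$, and $0\le-L\le2R$. Write $-L=R(1-P)$, so that $P$ is a self-adjoint contraction on $L^2(R\,dk)$. Let $\ell=|v|/R$ be the mean free path. Where stated, we also assume
\begin{equation}\tag{A}\label{A}
\int_\bbT|v|\fg\,dk>0,
\end{equation}
\begin{equation}\tag{C}\label{C}
P\text{ is compact on }L^2(R\,dk).
\end{equation}

If $v=\sqrt{-L}\,X$ for some $X\in L^2(\bbT)$ of mean zero, we put $D=\int X^2dk$. Otherwise we put $D=\infty$. Thus $D<\infty$ exactly when $(\int vF)^2\le C\int F(-LF)$ for all bounded $F$. Under \eqref{C} the operator $P$ has a spectral gap, and then $D<\infty$ is equivalent to $\int v^2/R<\infty$.

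The hypotheses of \cite{BKO} imply all of the above, with $D<\infty$. Indeed, $p(k,k')=R(k,k')/R(k)$ is bounded there, and the squared Hilbert--Schmidt norm of $P$ equals $\iint p(k,k')p(k',k)$. The non-symmetric kernels $R_1(k)R_2(k')$ of \cite{BKM} are also covered. They become symmetric, with $P$ of rank one, in the variable $\pi([0,k])$, where $\pi$ is the probability measure proportional to $(R_2/R_1)\,dk$.

\subsection{Solutions of the kinetic equation}
Let $H=L^2(\bbR\times\bbT)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We regard $L^2(\bbR)$ as the subspace of functions independent of $k$, and $\Pi u=\int u\,dk$ is the projection onto it. The subscript $y$ indicates a product or norm in $L^2(\bbR)$ at fixed $k$, and $\|u\|_R^2=\int R\|u\|_y^2dk$. A prime denotes $\partial_y$ on $\bbR_*$. Constants $c,C>0$ do not depend on $\ve\in(0,1]$, and $\asymp$ means that both inequalities hold up to such constants.

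Let $\cV u=vu'$, defined for those $u\in H$ with $vu'\in H$ that satisfy \eqref{int} with $T=0$ for a.e.\ $k$. We check in Section \ref{S3} that $A_\ve=\theta^{-1}(L-\ve\cV)$ generates a contraction semigroup $S_\ve(t)$. For $W_0\in T+H$ the solution of \eqref{kin}--\eqref{int} is
$$W^\ve(t)=T+S_\ve(t)(W_0-T).$$
We write $G_\ve=(1-A_\ve)^{-1}$.

Let $\Lambda\ge0$ be a self-adjoint operator on $L^2(\bbR)$ and let $\rho(t)=T+e^{-t\Lambda}(\Pi W_0-T)$. We say that \emph{the limit is generated by $\Lambda$} if, for every $W_0\in T+H$,
\begin{equation}\label{conv}
\lim_{\ve\to0}\,\sup_{t\ge0}\big\|W^\ve(t)-\rho(t)-e^{tL/\theta}(W_0-\Pi W_0)\big\|=0.
\end{equation}
Since $e^{\tau L}\to\Pi$ strongly as $\tau\to\infty$, this implies $\sup_{t\ge t_1}\|W^\ve(t)-\rho(t)\|\to0$ for every $t_1>0$.

\subsection{The diffusive scaling}

\begin{thm}\label{T1}
Let $\theta=\ve^2$. If $D<\infty$, the limit is generated by $\Lambda=-D\partial_y^2$, with
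\begin{itemize}
\item[(a)] the Dirichlet condition at $0^\pm$, that is $\rho(t,0^\pm)=T$, if \eqref{A} holds;
\item[(b)] no interface, if \eqref{A} fails and $\int|v|p_+dk>0$;
\item[(c)] the Neumann condition at $0^\pm$ in the remaining case.
\end{itemize}
If $D=\infty$, then $W^\ve\to T$ in the sense of distributions on $(0,\infty)\times\bbR\times\bbT$.
\end{thm}

The size of the error is described by
\begin{equation}\label{rates}
\begin{split}
\eta=\eta(\ve)&=\int_\bbT\frac{v^2}R\min\Big(1,\frac{\ve|v|}R\Big)dk+\int_\bbT\min\Big(1,\frac{\ve^2}R\Big)dk,\\
\zeta=\zeta(\ve)&=\Big\|\min\Big(1,\frac{\ve|v|+\ve^2}R\Big)\Big\|_{L^2(\bbT)}.
\end{split}
\end{equation}

\begin{thm}\label{T2}
Let $\theta=\ve^2$. Assume \eqref{A}, $\int v^2/R<\infty$, and
\begin{equation}\label{even}
R(-k,k')=R(k,k')\le CR(k)R(k').
\end{equation}
Let $\Lambda=-D\partial_y^2$ with the Dirichlet condition.
\begin{itemize}
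\item[(i)] We have
$$
\|\Pi G_\ve-(1+\Lambda)^{-1}\|_{L^2(\bbR)\to L^2(\bbR)}\asymp\eta,\qquad\|G_\ve-(1+\Lambda)^{-1}\|_{L^2(\bbR)\to H}\asymp\eta+\zeta.
$$
\item[(ii)] If $W_0=T+f(y)$ and $f,\varphi\in\operatorname{Dom}\Lambda^2$, then for all $t\ge0$
$$
\|W^\ve(t)-\rho(t)\|\le C(1+t)(\eta+\zeta),\qquad|(W^\ve(t)-\rho(t),\varphi)|\le C(1+t)^2\eta.
$$
\item[(iii)] For every non-zero $f\ge0$ in $C_0^\infty(\bbR_*)$ there are $c,t_0>0$ such that
$$
\sup_{t\le t_0}\|W^\ve(t)-\rho(t)\|\ge c(\eta+\zeta),\qquad\sup_{t\le t_0}|(W^\ve(t)-\rho(t),f)|\ge c\eta.
$$
\end{itemize}
\end{thm}

The kernel of the harmonic chain in \cite{BOS} satisfies \eqref{even}. We do not obtain a rate for general kernels, nor for the scalings considered next.

\subsection{Infinite diffusion coefficient}
Put
$$
\Psi(\xi)=\int_\bbT R\,\frac{\ell^2\xi^2}{1+\ell^2\xi^2}\,dk.
$$
On $(0,\infty)$ the function $\Psi$ increases, $\Psi(\xi)/\xi^2$ decreases, and $\Psi(\xi)\le\xi\|v\|_{L^1}$. So if $\Psi$ is regularly varying at zero, meaning that $\Psi(\ve\xi)/\Psi(\ve)\to\xi^\alpha$ for all $\xi>0$, then $\alpha\in[1,2]$.

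Let $\cE_2(\varphi)=\int(\varphi')^2dy$. For $\alpha<2$ and numbers $p_\pm^*,\fg^*\ge0$ with sum $1$, let
$$
\cE_\alpha(\varphi)=\frac12\iint j(y,z)[\varphi(y)-\varphi(z)]^2dy\,dz+\fg^*\int\varphi(y)^2\int_{|y|}^\infty q(x)\,dx\,dy,
$$
where
$$
q(x)=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi|x|^{1+\alpha}},\qquad
j(y,z)=\begin{cases}q(y-z)+p_-^*q(y+z),&yz>0,\\ p_+^*q(y-z),&yz<0.\end{cases}
$$
Let $\cF$ be the domain of the closure of $\cE_\alpha$ from $C_0^\infty(\bbR_*)$, and let $\Lambda_\alpha$ be the associated self-adjoint operator. Its kernel is trivial, because $\cE_\alpha$ dominates the $H^{\alpha/2}$ seminorms on both half-lines. For $\alpha>1$ the elements of $\cF$ vanish at $0^\pm$, which is the condition $\rho(t,0)=T$.

\begin{thm}\label{T3}
Assume \eqref{C}, $R(-k)=R(k)$ and $\int v^2/R=\infty$.
\begin{itemize}
\item[(i)] Suppose that \eqref{A} holds and that $\Psi$ is regularly varying with index $\alpha\in[1,2]$. If $\alpha<2$, suppose also that $p_\pm(k)\to p_\pm^*$ as $\ell(k)\to\infty$. Then for $\theta=\Psi(\ve)$ the limit is generated by $\Lambda_\alpha$.
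\item[(ii)] Conversely, suppose that for some $\theta(\ve)\to0$ the limit is generated by some $\Lambda\ne0$. Then $\Psi$ is regularly varying and $\Psi(\ve)/\theta$ has a finite positive limit. If $\Lambda$ is a multiple of the Dirichlet Laplacian, the index is $2$.
\end{itemize}
\end{thm}

By Karamata's theorem \cite[Theorem 1.7.4]{BGT}, the index is $2$ exactly when $x\mapsto\int_{\ell\le x}v^2/R\,dk$ is slowly varying at infinity. For the kernels of Theorem \ref{T3}, and under \eqref{A}, this is therefore the exact condition for the conclusion of \cite{BKO} to hold, in the sense of \eqref{conv}, on some time scale.

\medskip
\noindent{\bf Example.} Suppose that $R(k)\sim R_0|k|^\beta$ and $|v(k)|\sim v_0|k|^\kappa$ as $k\to0$, with $\beta,\kappa\ge0$, and that $v$ and $1/R$ are bounded away from $k=0$.
\begin{itemize}
\item If $\beta<1+2\kappa$, then, up to logarithms at the thresholds, $\eta\asymp\ve^{e_1}$ and $\zeta\asymp\ve^{e_2}$, where
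$$
e_1=\min\Big\{1,\frac2\beta,\frac{1+2\kappa-\beta}{(\beta-\kappa)_+}\Big\},\qquad e_2=\min\Big\{1,\frac1\beta,\frac1{2(\beta-\kappa)_+}\Big\}.
$$
For the pinned chain, $\beta=2$ and $\kappa=1$, we get $\eta\asymp\ve\log(1/\ve)$ and $\zeta\asymp\sqrt\ve$ as $\ve\to0$.
\item If $\beta=1+2\kappa$, the limit is the Dirichlet heat equation, on the time scale $\theta\sim\frac{2v_0^2}{(1+\kappa)R_0}\ve^2\log(1/\ve)$.
\item If $\beta>1+2\kappa$, then $\alpha=(1+\beta)/(\beta-\kappa)\in(1,2)$.
\end{itemize}
The index $\alpha=1$ occurs for $R(k)\sim e^{-1/|k|}$ and $\kappa=0$. If then $p_+^*=1$, the operator $\Lambda_1$ is $(-\partial_y^2)^{1/2}$ on the whole line, so the thermostat disappears in the limit.

\section{Some auxiliaries}\label{S3}

\subsection{The transport operator}
For $k\in\bbT_+=\{v>0\}$ let
$$
\mathbf i=\big(u(0^-,k),u(0^+,-k)\big),\qquad\mathbf o=\big(u(0^+,k),u(0^-,-k)\big),\qquad M=\begin{pmatrix}p_+&p_-\\p_-&p_+\end{pmatrix}.
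$$
The interface condition is $\mathbf o=M\mathbf i$, and $|M\mathbf i|\le(1-\fg)|\mathbf i|$. The traces lie in $L^2(|v|dk)$ because
\begin{equation}\label{tr}
u(0^\pm,k)^2\le2\|u\|_y\|u'\|_y.
\end{equation}
Integrating by parts we get, as in \cite{BKO},
\begin{equation}\label{B}
\cB(u):=(\cV u,u)=\frac12\int_{\bbT_+}v\,(|\mathbf i|^2-|\mathbf o|^2)\,dk\ge\frac14\int_\bbT|v|\fg\,[u(0^+,k)^2+u(0^-,k)^2]\,dk.
\end{equation}
On each pair $\{k,-k\}$ with $v(k)\neq0$, the operator $\cV$ acts as $|v|U$. Here $U=\operatorname{sgn}(v)\partial_y$, with the condition $\mathbf o=M\mathbf i$, is accretive by the same computation. For $s>0$ the equation $(1+sU)u=f$ is solved by integrating along characteristics, first the incoming and then the outgoing ones. Hence $(1+sU)^{-1}$ is a contraction and $\cV$ is maximal accretive. Since $L\le0$ is bounded, $A_\ve$ generates a contraction semigroup.

Let $Ju(y,k)=u(y,-k)$. The matrix $M$ is symmetric and commutes with the exchange of the two coordinates. Integration by parts therefore gives $J\cV J\subset\cV^*$, and maximality gives $\cV^*=J\cV J$. Thus $JG_\ve^*J$ is the resolvent for the kernel $R(-k,-k')$. This kernel satisfies the same hypotheses as $R$, with the same $D$ and $\Psi$.

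\subsection{A priori bounds}
For $u=G_\ve f$ we have
\begin{equation}\label{en}
\|u\|^2+\theta^{-1}(-Lu,u)+\ve\theta^{-1}\cB(u)=(f,u)\le\|f\|^2.
\end{equation}
Fix a symmetric set $E\subset\bbT$ of positive measure on which $|v|$ and $R$ are bounded below by a positive constant. If \eqref{A} holds we require the same of $\fg$. For $u\in H$ write
$$\bar u=|E|^{-1}\int_Eu\,dk,\qquad\tilde u=u-\bar u.$$
Under \eqref{C}, the number $1$ is a simple isolated eigenvalue of $P$. So the distance in $\|\cdot\|_R$ from $u$ to its $R\,dk$-average is at most $C(-Lu,u)^{1/2}$. The two averages differ by at most a constant times this distance, whence
\begin{equation}\label{gap}
\|\tilde u\|_R^2\le C(-Lu,u).
\end{equation}

\subsection{From resolvents to semigroups}
Given $\Lambda$, put $G_0=(1+\Lambda)^{-1}\Pi$ and $Z_\ve=G_\ve-G_0$. Let $f\in\operatorname{Dom}\Lambda^2$ and $F(t)=(1+\Lambda)e^{-t\Lambda}f$. The function $G_\ve F(t)=e^{-t\Lambda}f+Z_\ve F(t)$ satisfies $(\partial_t-A_\ve)G_\ve F=-Z_\ve(1+\Lambda)F$. Duhamel's formula gives the usual Trotter--Kato identity
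\begin{equation}\label{duh}
S_\ve(t)f-e^{-t\Lambda}f=Z_\ve F(t)-S_\ve(t)Z_\ve F(0)+\int_0^tS_\ve(t-\tau)Z_\ve(1+\Lambda)F(\tau)\,d\tau.
\end{equation}

\begin{prop}\label{red}
Let $\ker\Lambda=\{0\}$. Suppose that $G_\ve f_\ve\rightharpoonup G_0f$ and $G_\ve^*f_\ve\rightharpoonup G_0f$ whenever $f_\ve\rightharpoonup f$ weakly in $H$ along a sequence $\ve\to0$. Then \eqref{conv} holds.
\end{prop}

\begin{proof}
We have $\|G_\ve f\|^2=(f,G_\ve^*G_\ve f)\to(f,G_0^2f)=\|G_0f\|^2$. Hence $Z_\ve\to0$ strongly. By \eqref{duh} and density, $S_\ve(t)f\to e^{-t\Lambda}f$ locally uniformly in $t$, for every $f\in L^2(\bbR)$. The norms of both sides are non-increasing in $t$, and $e^{-t\Lambda}f\to0$ as $t\to\infty$. So the convergence is uniform on $[0,\infty)$.

Now let $\Pi f=0$. Since $L-\ve\cV\to L$ on the dense set $\operatorname{Dom}\cV$, the Trotter--Kato theorem gives $S_\ve(\theta\tau)f\to e^{\tau L}f$ locally uniformly in $\tau$. As $e^{\tau L}f\to0$ for $\tau\to\infty$, this convergence is again uniform. Adding the two cases proves \eqref{conv}.
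\end{proof}

By the description of $G_\ve^*$ above, it will suffice to verify the hypothesis for $G_\ve$.

\section{Proof of Theorem \ref{T1}}

Let $f_\ve\rightharpoonup f$ and $u_\ve=G_\ve f_\ve$. By \eqref{en}, along a subsequence,
$$u_\ve\rightharpoonup\rho\in L^2(\bbR),\qquad h_\ve:=\ve^{-1}\sqrt{-L}\,u_\ve\rightharpoonup h,\qquad\Pi h=0.$$
The equation gives $\cV u_\ve=-\sqrt{-L}\,h_\ve+\ve(f_\ve-u_\ve)$. The graph of $\cV$ is weakly closed, so
\begin{equation}\label{fl}
\rho\in\operatorname{Dom}\cV,\qquad v\rho'=-\sqrt{-L}\,h.
\end{equation}
In particular $\rho\in H^1(\bbR_*)$.

If $\rho'\ne0$, multiplying \eqref{fl} by $\rho'$ and integrating in $y$ shows that $v$ is in the range of $\sqrt{-L}$. Thus $D=\infty$ forces $\rho=0$. For $\chi\in C_0^\infty(0,\infty)$ and $f\in H$ we then have
$$\int\chi(t)S_\ve(t)f\,dt=G_\ve\int(\chi+\dot\chi)(t)S_\ve(t)f\,dt\rightharpoonup0,$$
which proves the last assertion of the theorem.

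Let $D<\infty$, so that $v\in L^2(\bbT)$. Then \eqref{fl} gives $h=-X\rho'$. Put $V=L^2(\bbR)\cap\operatorname{Dom}\cV$. By adding and subtracting the two interface conditions, a function $\varphi\in H^1(\bbR_*)$ belongs to $V$ exactly when
$$
\fg\,[\varphi(0^+)+\varphi(0^-)]=0,\qquad(\fg+2p_+)[\varphi(0^+)-\varphi(0^-)]=0\quad\text{a.e. on }\{v\ne0\}.
$$
So $V$ equals $H_0^1(\bbR_*)$, $H^1(\bbR)$ and $H^1(\bbR_*)$ in cases (a), (b) and (c), respectively. For $\varphi\in V$ we have $\cV^*\varphi=J\cV\varphi=-v\varphi'$ and $L\varphi=0$. Therefore
$$
(f_\ve-u_\ve,\varphi)=-\ve^{-1}(u_\ve,v\varphi')=-(h_\ve,X\varphi')\longrightarrow D(\rho',\varphi').
$$
Hence $\rho\in V$ and $(\rho,\varphi)+D(\rho',\varphi')=(f,\varphi)$ for all $\varphi\in V$. This means that $\rho=G_0f$, and Proposition \ref{red} applies.\qed

\section{Proof of Theorem \ref{T2}}\label{S5}

By \eqref{even}, $P$ is Hilbert--Schmidt and annihilates the functions odd in $k$. In particular $D=\int v^2/R$. Unmarked integrals in this section are over $\bbT$. Put
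$$
r=\ve^2+R,\qquad a=\frac{v^2}r,\qquad b=\frac{\ve^2}r,\qquad s=\frac{\ve|v|}r,\qquad d=D-\int a=\int\frac{v^2}R\,b.
$$
Then $s^2=ab$, $a/s=|v|/\ve$ and $\int s^2\le d\le D$. Moreover
\begin{equation}\label{eq}
\eta\asymp d+\int b+\int a\min(1,s),\qquad\zeta\asymp\|\min(1,b+s)\|_{L^2(\bbT)}.
\end{equation}
To see that $d\le\eta$, note that $bv^2/R\le b$ where $v^2\le R$, while $b\le\min(1,\ve/\sqrt R)\le\min(1,\ve\ell)$ where $v^2>R$. The other inequalities follow from $r\le2R$ on $\{R\ge\ve^2\}$ and $b\ge1/2$ on its complement. It follows that $c\ve\le\eta\le C$ and $\zeta^2\le C\eta$.

\subsection{The equation for the even part}
Let $f\in L^2(\bbR)$ and $\rho=(1+\Lambda)^{-1}f$, so that $\|\rho\|_{H^2(\bbR_*)}\le C\|f\|$. Split $u=G_\ve f=w+u_o$ into parts even and odd in $k$. Then
\begin{equation}\label{eo}
u_o=-\ve vw'/r,\qquad w+\ve^{-1}vu_o'-\ve^{-2}Lw=f.
\end{equation}
For functions even in $k$ define
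$$
\cQ(\phi,\psi)=(\phi,\psi)+\ve^{-2}(-L\phi,\psi)+\int a(\phi',\psi')_y,\qquad\tn\phi^2=\int\big(b^{-1}\|\phi\|_y^2+a\|\phi'\|_y^2\big),
$$
and $\cQ(\phi)=\cQ(\phi,\phi)$. From $-L\le2R$, \eqref{tr} and $a/s^2=b^{-1}$ we get
\begin{equation}\label{tri}
\cQ(\phi)\le2\tn\phi^2,\qquad\int\frac{|v|}\ve\,\phi(0^\pm,k)^2\le\tn\phi^2.
\end{equation}
Let $\phi$ be even in $k$ and continuous at $y=0$, with $\tn\phi<\infty$. Multiply the second equation of \eqref{eo} by $\phi$, integrate by parts and use $\mathbf o=M\mathbf i$. This gives
\begin{equation}\label{wk}
\cQ(w,\phi)+\ve^{-1}\int_{\bbT_+}v\fg\,(\mathbf i_1+\mathbf i_2)\,\phi(0,k)\,dk=(f,\phi).
\end{equation}
Put $z=w-\rho$ and $N^2=\cQ(z)+\ve^{-1}\cB(u)$. By \eqref{eo}, the identity \eqref{en} reads $\cQ(w)+\ve^{-1}\cB(u)=(f,w)$. Also $\cQ(w,\rho)=(f,\rho)$ by \eqref{wk}, and $\cQ(\rho)=(f,\rho)-d\|\rho'\|^2$. Expanding $\cQ(z)$, we obtain
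\begin{equation}\label{key}
(Z_\ve f,f)=(z,f)=N^2+d\|\rho'\|^2.
\end{equation}

\subsection{Upper and lower bounds}

\begin{lm}\label{up}
We have $N\le C\sqrt\eta\,\|f\|$ and $\|\Pi Z_\ve f\|\le C\eta\|f\|$.
\end{lm}

\begin{proof}
We know that $\cQ(z,\rho)=d\|\rho'\|^2$ and $f=\rho-D\rho''$. Inserting this in \eqref{key} gives
\begin{equation}\label{N2}
N^2=-\int a(z',\rho')_y-D(z,\rho'').
\end{equation}
Write $z=\bar z+\tilde z$. Since $a\ge c$ on $E$, \eqref{B} and \eqref{gap} yield
\begin{equation}\label{zb}
\|\bar z'\|\le CN,\qquad|\bar z(0^\pm)|\le C\sqrt\ve\,N,\qquad\tn{\tilde z}\le CN.
\end{equation}
The contribution of $\bar z$ to \eqref{N2} is
$$d(\bar z',\rho')+D\big[(\bar z\rho')(0^+)-(\bar z\rho')(0^-)\big]\le C(d+\sqrt\ve)N\|f\|.$$
For $\tilde z$, the Cauchy--Schwarz inequality gives
$$
|(\tilde z,\rho'')|\le C\Big(\int b\Big)^{1/2}N\|f\|,\qquad\Big|\int_{s>1}a(\tilde z',\rho')_y\Big|\le C\Big(\int_{s>1}a\Big)^{1/2}N\|f\|.
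$$
On $\{s\le1\}$ we integrate by parts in $y$, and use \eqref{tri} and $a^2b=as^2\le as$:
$$
\Big|\int_{s\le1}a(\tilde z',\rho')_y\Big|\le C\|f\|\int_{s\le1}a\big(\|\tilde z\|_y+|\tilde z(0^+,k)|+|\tilde z(0^-,k)|\big)\le C\Big(\int_{s\le1}as\Big)^{1/2}N\|f\|.
$$
By \eqref{eq} we conclude that $N^2\le C\sqrt\eta\,N\|f\|$. Now $G_\ve^*=JG_\ve J$, so $\Pi Z_\ve$ is symmetric on $L^2(\bbR)$. Its norm is therefore bounded by \eqref{key}.
\end{proof}

\begin{lm}\label{low}
If $f\in C_0^\infty(\bbR_*)$ is non-negative and non-zero, then $(Z_\ve f,f)\ge c\eta$.
\end{lm}

\begin{proof}
Here $\rho''$ is bounded, and $\delta:=\rho'(0^+)-\rho'(0^-)=D^{-1}\int_\bbR e^{-|y|/\sqrt D}f\,dy>0$. For $\phi$ as in \eqref{wk}, integration by parts gives
$$
(f,\phi)-\cQ(\rho,\phi)=\int(a-D)(\rho'',\phi)_y+\delta\int a\,\phi(0,k).
$$
By \eqref{wk}, the left side is $\cQ(z,\phi)$ plus the interface term. So \eqref{B} and \eqref{tri} imply
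\begin{equation}\label{test}
\Big|\int(a-D)(\rho'',\phi)_y+\delta\int a\,\phi(0,k)\Big|\le CN\tn\phi.
\end{equation}
We make three choices of $\phi$.

First take $\phi=b\rho$. The left side of \eqref{test} is at least $\|\rho'\|^2(D\int b-d)$, and $\tn\phi^2\le C(\int b+d)$. Hence $\int b\le C(N^2+d)$.

Next take $\phi=1_{\{0<s\le s_0\}}\,s\,e^{-|y|/s}$, with $s_0\in(0,1]$. Then $\tn\phi^2=2\int_{s\le s_0}as$ and $|(\rho'',\phi)_y|\le Cs^2$. The left side is at least $(\delta-Cs_0)\int_{s\le s_0}as-Cd$. Fixing $s_0$ small, we get $\int_{s\le s_0}as\le C(N^2+d)$.

Finally take $\phi=1_{\{s>s_0\}}\,\rho$. Then $\tn\phi^2\le C\int_{s>s_0}a$, because $b^{-1}=a/s^2$. Since $|\{s>s_0\}|\le d/s_0^2$, the left side is at least $\|\rho'\|^2\int_{s>s_0}a-Cd$. Hence $\int_{s>s_0}a\le C(N^2+d)$.

Together with \eqref{eq} these bounds give $\eta\le C(N^2+d)$. The lemma follows from \eqref{key}.
\end{proof}

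\begin{lm}\label{str}
We have $\|Z_\ve f\|\le C(\eta+\zeta)\|f\|$. For $f$ as in Lemma \ref{low}, $\|Z_\ve f\|\ge c(\eta+\zeta)$.
\end{lm}

\begin{proof}
Since $Pu=\rho+Pz$, the equation for $u$ can be written on each pair $\{k,-k\}$ as
$$
(1+sU)(u-\rho)=-bD\rho''-sU\rho+(1-b)Pz,
$$
with $sU=0$ where $v=0$. Here $Pz=\bar z+P\tilde z$. By \eqref{even} and \eqref{zb}, $\|P\tilde z\|\le C\|\tilde z\|_R\le C\ve N$. Also
$$\|\bar z\|\le\|\Pi z\|+\int\|\tilde z\|_y\le\|\Pi Z_\ve f\|+C\Big(\int b\Big)^{1/2}N.$$
By Lemma \ref{up}, $\|Pz\|\le C\eta\|f\|$. Thus
$$
\|Z_\ve f-Y\|\le C\eta\|f\|,\qquad Y:=-(1+sU)^{-1}(bD\rho''+sU\rho).
$$
Let $n(k)$ be the norm of $Y$ on the pair $\{k,-k\}$. Then $n\le C(b+\min(1,s))\|f\|$, which proves the upper bound.

For the lower bound choose $\chi\in C_0^\infty(\bbR_*)$ with $(\rho'',\chi)\ne0$ and $(\rho',\chi)\ne0$. Testing the equation for $Y$ with $\chi$ and with $\operatorname{sgn}(v)\chi$ gives $b+s\le C(1+s)n$. So $n\ge c\min(1,b+s)$, and $\|Z_\ve f\|\ge c\zeta-C\eta$. Lemma \ref{low} also gives $\|Z_\ve f\|\ge c\eta$. A convex combination of the two bounds completes the proof.
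\end{proof}

\subsection{The end of the proof}
Part (i) is contained in the three lemmas. The first bound in (ii) follows from (i) and \eqref{duh}. Since $S_\ve^*=JS_\ve J$, it holds for the adjoint semigroup as well. Hence, for $h\in L^2(\bbR)$,
\begin{align*}
|(S_\ve(t)Z_\ve h,\varphi)|&\le|(\Pi Z_\ve h,e^{-t\Lambda}\varphi)|+\|Z_\ve h\|\,\|S_\ve^*(t)\varphi-e^{-t\Lambda}\varphi\|\\
&\le C\big[\eta+(1+t)(\eta+\zeta)^2\big]\|h\|\le C(1+t)\eta\|h\|.
\end{align*}
Using this in \eqref{duh} gives the second bound in (ii).

For (iii), write $Z_\ve f=\int_0^\infty e^{-t}(W^\ve(t)-\rho(t))\,dt$. By (ii), for $t_0$ large the part of the integral with $t>t_0$ contributes at most half of the lower bounds in Lemmas \ref{low} and \ref{str}. The part with $t\le t_0$ must supply the rest.\qed

\section{Proof of Theorem \ref{T3}}\label{S6}

For the moment $\theta(\ve)\to0$ is arbitrary. Let $f_\ve\rightharpoonup f$ and $u=u_\ve=G_\ve f_\ve$. By \eqref{en} and \eqref{gap}, $\|\tilde u\|_R^2\le C\theta$. Along a subsequence, $u$ and $\bar u$ converge weakly to the same $\rho\in L^2(\bbR)$. For a function $F$ of $y$ write $F_\pm(y)=F(\pm|y|)$. Hats denote the unitary Fourier transform in $y$.

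\subsection{Regularity and the value at the interface}

\begin{lm}\label{trace}
We have
\begin{equation}\label{four}
\int_\bbR\big[\Psi(\ve\xi)+\ve^2\xi^2\big]\,|\widehat{\bar u_\pm}(\xi)|^2d\xi\le C\theta.
\end{equation}
In the situation of part (i), $\rho_\pm\in H^{\alpha/2}(\bbR)$, and $\rho(0^\pm)=0$ if $\alpha>1$.
\end{lm}

\begin{proof}
The equation reads $\ve vu'=R(P-1)\tilde u+\theta(f_\ve-u)$. Square it, divide by $R$ and integrate over $\{R\ge\theta\}$. This gives
\begin{equation}\label{K}
\int_{R\ge\theta}R\,\big(\|\tilde u\|_y^2+\ve^2\ell^2\|u'\|_y^2\big)\,dk\le C\theta.
\end{equation}
For small $\ve$ the domain of integration contains $E$, so $\ve^2\|\bar u'\|^2\le C\theta$.

The even extensions $u_\pm(\cdot,k)$ lie in $H^1(\bbR)$ when $v(k)\ne0$. Apply Plancherel's identity in \eqref{K} and the elementary inequality
$$|z_1|^2+x^2|z_1+z_2|^2\ge\frac{x^2}{1+x^2}|z_2|^2,\qquad z_1=\widehat{\tilde u_\pm},\quad z_2=\widehat{\bar u_\pm},\quad x=\ve\ell\xi.$$
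Since $\int_{R<\theta}R\,dk\le\theta$ and $\|\bar u\|\le C$, we obtain \eqref{four}.

Now let $\theta=\Psi(\ve)$. Then $\Psi(\ve\xi)/\theta\to|\xi|^\alpha$ locally uniformly, so $\rho_\pm\in H^{\alpha/2}(\bbR)$ by weak lower semicontinuity. If $\alpha>1$, fix $\alpha'\in(1,\alpha)$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $\Psi(\ve\xi)\ge c\theta|\xi|^{\alpha'}$ for $1\le|\xi|\le1/\ve$. In particular $\theta\le C\ve^{\alpha'}$. For $|\xi|\ge1/\ve$ we then have $\ve^2\xi^2\ge|\ve\xi|^{\alpha'}\ge c\theta|\xi|^{\alpha'}$.

By \eqref{four}, $\bar u_\pm$ is thus bounded in $H^{\alpha'/2}(\bbR)$, where evaluation at $0$ is continuous. Hence $\bar u(0^\pm)\to\rho(0^\pm)$. On the other hand, \eqref{A}, \eqref{B} and \eqref{en} give $\bar u(0^\pm)^2\le C\theta/\ve\le C\ve^{\alpha'-1}\to0$.
\end{proof}

\subsection{Test functions}
Assume now that $\Psi(\ve)\le C\theta$. Consider the probability measures
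$$\mu_\ve(dk)=\frac1{\Psi(\ve)}\,R\,\frac{\ve^2\ell^2}{1+\ve^2\ell^2}\,dk.$$
Since $\int v^2/R=\infty$, we have $\Psi(\ve)/\ve^2\to\infty$. Therefore
\begin{equation}\label{mu}
\lim_{\ve\to0}\mu_\ve(\ell\le n)=0\quad\text{for every }n.
\end{equation}
Let $\varphi\in C_0^\infty(\bbR_*)$. As $\ell$ is even, we may define on each pair $\{k,-k\}$
$$\varphi_\ve=(1+\ve\ell U^*)^{-1}\varphi,\qquad\psi_\ve=\varphi-\varphi_\ve,$$
with $\varphi_\ve=\varphi$ where $v=0$. Then $\ve\cV^*\varphi_\ve=R\psi_\ve$ and $\|\psi_\ve\|_y\le C\min(1,\ve\ell)$. In particular $\varphi_\ve\to\varphi$ in $H$. Put $\Lambda^\ve\varphi=\theta^{-1}\int R\psi_\ve\,dk$.

\begin{lm}\label{tf}
We have $(\bar u,\Lambda^\ve\varphi)\to(f-\rho,\varphi)$.
\end{lm}

\begin{proof}
Since $-A_\ve^*\varphi_\ve=\theta^{-1}(R\psi_\ve+L\psi_\ve)=\theta^{-1}RP\psi_\ve$, we get
$$
(f_\ve-u,\varphi_\ve)=(\bar u,\Lambda^\ve\varphi)+\theta^{-1}(\tilde u,RP\psi_\ve).
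$$
The last term is at most
$$C\theta^{-1/2}\|P\psi_\ve\|_R\le C\|P1_{\{\ell>n\}}\|+C\mu_\ve(\ell\le n)^{1/2},$$
with the operator norm taken in $L^2(R\,dk)$. That norm tends to $0$ as $n\to\infty$, because $P$ is compact and self-adjoint. Now use \eqref{mu}.
\end{proof}

We next compute $\Lambda^\ve\varphi$. Let $e_s(y)=e^{-|y|/s}/(2s)$ and
$$I_s^\pm\varphi(y)=\int_{\pm yz>0}e_s(|y|+|z|)\varphi(z)\,dz.$$
Integration along characteristics gives, with $s=\ve\ell(k)$,
$$
\tfrac12[\varphi_\ve(\cdot,k)+\varphi_\ve(\cdot,-k)]=e_s*\varphi-(1-p_+)I_s^-\varphi+p_-I_s^+\varphi.
$$
The multiplier of $e_s*$ is $(1+s^2\xi^2)^{-1}$. So, with $\Phi^\pm(s)=(1+s^{-2})I_s^\pm\varphi$,
\begin{equation}\label{Le}
\Lambda^\ve\varphi=\frac{\Psi(-i\ve\partial_y)}\theta\,\varphi+\frac{\Psi(\ve)}\theta\int_\bbT\big[(1-p_+)\Phi^-(\ve\ell)-p_-\Phi^+(\ve\ell)\big]\,d\mu_\ve.
\end{equation}
If $\delta$ is the distance from $0$ to the support of $\varphi$, then
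\begin{equation}\label{Phi}
\|\Phi^\pm(s)\|\le(1+s^{-2})s^{-1/2}e^{-\delta/s}\|\varphi\|_{L^1}.
\end{equation}
Thus $\Phi^\pm:[0,\infty]\to L^2(\bbR)$ is continuous and vanishes at both endpoints. Also $\Psi(\ve\xi)\le(1+\xi^2)\Psi(\ve)$, so $\Lambda^\ve\varphi$ is bounded in $L^2(\bbR)$.

\subsection{Proof of part (i)}
Let $\theta=\Psi(\ve)$, and let $\sigma_\ve$ be the image of $\mu_\ve$ under $k\mapsto\ve\ell(k)$. For $\xi>0$,
$$
\int\frac{\xi^2(1+s^2)}{1+s^2\xi^2}\,\sigma_\ve(ds)=\frac{\Psi(\ve\xi)}{\Psi(\ve)}\longrightarrow\xi^\alpha.
$$
The integrands are continuous on $[0,\infty]$. Their integrals determine a probability measure there, by uniqueness of the Stieltjes transform. Hence $\sigma_\ve$ converges weakly to $\sigma$, where
$$
\sigma=\delta_0\quad\text{if }\alpha=2,\qquad\sigma(ds)=\frac2\pi\sin\frac{\pi\alpha}2\;\frac{s^{1-\alpha}}{1+s^2}\,ds\quad\text{if }\alpha<2.
$$
The first term in \eqref{Le} converges in $L^2$ to $(-\partial_y^2)^{\alpha/2}\varphi$. If $\alpha=2$, the second tends to $0$ whatever the coefficients are, because $\int\|\Phi^\pm\|\,d\sigma_\ve\to0$. If $\alpha<2$, \eqref{mu} allows us to replace $p_\pm(k)$ by $p_\pm^*$. Since $\int(1+s^{-2})e_s(x)\sigma(ds)=q(x)$, the limit of $\Lambda^\ve\varphi$ is then
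$$
(-\partial_y^2)^{\alpha/2}\varphi+(1-p_+^*)\int_{yz<0}q(y-z)\varphi(z)\,dz-p_-^*\int_{yz>0}q(y+z)\varphi(z)\,dz=\Lambda_\alpha\varphi.
$$
In both cases Lemma \ref{tf} yields
\begin{equation}\label{lim}
(\rho,\Lambda_\alpha\varphi)=(f-\rho,\varphi),\qquad\varphi\in C_0^\infty(\bbR_*).
\end{equation}
It remains to show that $\rho\in\cF$. Then \eqref{lim} means that $\rho=G_0f$, and Proposition \ref{red} finishes the proof.

\emph{The case $\alpha>1$.} By Lemma \ref{trace}, $\rho$ lies in $H^{\alpha/2}(\bbR_\pm)$ and has zero trace. So it is a limit, in these spaces, of functions from $C_0^\infty(\bbR_\pm)$ \cite[Chapter 1, Theorem 11.5]{LM}. This settles $\alpha=2$. For $1<\alpha<2$ we use the Hardy inequality \cite{BD}
$$
\int_0^\infty\frac{\varphi(y)^2}{y^\alpha}\,dy\le C\int_0^\infty\!\!\int_0^\infty\frac{[\varphi(y)-\varphi(z)]^2}{|y-z|^{1+\alpha}}\,dy\,dz,\qquad\varphi\in C_0^\infty(0,\infty).
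$$
It shows that $\cE_\alpha(\varphi)\le C\sum_\pm\|\varphi\|^2_{H^{\alpha/2}(\bbR_\pm)}$ on $C_0^\infty(\bbR_*)$. Hence $\rho\in\cF$.

\emph{The case $\alpha=1$.} Let $\chi_n(y)=\min\{1,(2+n^{-1}\log|y|)_+\}$. This Lipschitz function vanishes for $|y|\le e^{-2n}$ and equals $1$ for $|y|\ge e^{-n}$. Since $\rho_\pm\in H^{1/2}(\bbR)$, we have $\chi_n\rho\in\cF$.

By mollification and truncation, \eqref{lim} extends, in the form $\cE_1(\rho,\varphi)=(f-\rho,\varphi)$, to all $\varphi\in H^{1/2}(\bbR)$ that vanish near $0$. Indeed, for such $\varphi$ the terms with $yz<0$ and the term with $\fg^*$ are bounded by $C\|\rho\|\|\varphi\|$, where $C$ depends on the distance of the support from $0$. Taking $\varphi=\chi_n^2\rho$, we get
$$
\cE_1(\chi_n\rho)=(f-\rho,\chi_n^2\rho)+\frac12\iint j(y,z)\rho(y)\rho(z)[\chi_n(y)-\chi_n(z)]^2dy\,dz\le C+\int\rho^2\Gamma_n\,dy,
$$
where $\Gamma_n(y)=\int j(y,z)[\chi_n(y)-\chi_n(z)]^2dz$.

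We have $j(y,z)\le C(|y|-|z|)^{-2}$ and $|\chi_n(y)-\chi_n(z)|\le n^{-1}\big|\log|y/z|\big|$. So $\Gamma_n(y)\le C/(n^2|y|)$. For $|y|<e^{-3n}$ only $|z|\ge e^{-2n}$ contributes, and $\Gamma_n(y)\le Ce^{2n}$. Consequently, uniformly in $n$,
$$\Gamma_n(y)\le\frac C{|y|\log^2|y|}\quad\text{for }|y|<\tfrac12,\qquad\Gamma_n(y)\le C\quad\text{otherwise}.$$
The critical Hardy inequality \cite{ET},
$$\int_{|y|<1/2}\frac{F(y)^2}{|y|\log^2|y|}\,dy\le C\|F\|_{H^{1/2}(\bbR)}^2,$$
applied to $\rho_\pm$, shows that $\chi_n\rho$ is bounded in $\cF$. As $\chi_n\rho\to\rho$ in $L^2$, we conclude that $\rho\in\cF$.

\subsection{Proof of part (ii)}
Take $f_\ve=f\in L^2(\bbR)$. The Laplace transform of \eqref{conv} shows that $u$ and $\bar u$ converge strongly to $\rho=(1+\Lambda)^{-1}f$. Since $\Psi(\ve\xi)\ge\min(1,\xi^2)\Psi(\ve)$, the bound \eqref{four} with $f\ne0$ gives $\Psi(\ve)\le C\theta$ for small $\ve$. So Lemma \ref{tf} applies, and
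\begin{equation}\label{nec}
(\rho,\Lambda^\ve\varphi)\to(\Lambda\rho,\varphi),\qquad\rho\in\operatorname{Dom}\Lambda,\quad\varphi\in C_0^\infty(\bbR_*).
\end{equation}
Being bounded, $\Lambda^\ve\varphi$ therefore converges weakly.

Apply this to the translates $\varphi^x=\varphi(\cdot-x)$ of any $\varphi\in C_0^\infty(\bbR)$. By \eqref{Le} and \eqref{Phi}, the quantity $(\Lambda^\ve\varphi^x,\varphi^x)$ tends, as $x\to\infty$ and uniformly in small $\ve$, to
\begin{equation}\label{sym}
\int_\bbR\theta^{-1}\Psi(\ve\xi)\,|\hat\varphi(\xi)|^2d\xi.
\end{equation}
Hence \eqref{sym} converges as $\ve\to0$. By density the same is true for all $\varphi\in H^1(\bbR)$.

For $0<\xi\le\xi_1$ we have $1\le\Psi(\ve\xi_1)/\Psi(\ve\xi)\le(\xi_1/\xi)^2$. Concentrating $|\hat\varphi|^2$ near $\pm\xi$, we see that $\Psi_0(\xi)=\lim\Psi(\ve\xi)/\theta$ exists for every $\xi>0$. If $\Psi_0(1)=0$, then $\Lambda^\ve\varphi\to0$ by \eqref{Le}, and \eqref{nec} gives $\Lambda=0$, which was excluded. So $\Psi(\ve\xi)/\Psi(\ve)$ has a finite positive limit for every $\xi>0$. This limit is a power of $\xi$ by \cite[Theorem 1.4.1]{BGT}.

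Finally, if $\Lambda=-c\,\partial_y^2$ with the Dirichlet condition, \eqref{nec} shows that \eqref{sym} tends to $c\|\varphi'\|^2$. Then $\Psi_0(\xi)=c\xi^2$.\qed

\end{document}
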